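\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Vs}{\mathsf V}
\newcommand{\Co}{\mathfrak C}
\newcommand{\Nn}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\title{Uniform controllability and optimal control cost\\ for the wave equation with a large nonnegative potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

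\begin{abstract}
We consider the wave equation with potential $\lambda V$ on a compact Riemannian manifold. For smooth positive $V$, Yax showed that the observability cost stays bounded as $\lambda\to\infty$ if and only if a geometric condition holds. We extend this equivalence to $C^{1,1}$ potentials which may vanish, in particular along submanifolds, and we compute the limit of the cost. Counterexamples show that the equivalence fails in $C^{1,\alpha}$, $\alpha<1$, and for general smooth $V\ge0$. Under the classical geometric control condition alone, we bound the cost for a real potential $\Vs$ by $C\exp(C\|\Vs\|_{C^{0,\alpha}}^{1/(1+\alpha)})$, $0\le\alpha\le1$, and we prove that this exponent is optimal in every dimension $d\ge2$. This yields the sharp rate $e^{C\sqrt\lambda}$ for Lipschitz $V$, and shows that the exponent $2/3$ conjectured for bounded potentials is false under the geometric control condition.
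\end{abstract}

\noindent\textbf{Keywords.} Wave equation, observability, control cost, semiclassical measures, Carleman estimates.

\section{Introduction, notations and results}

\subsection{Background and motivation}

Throughout, $(M,g)$ is a smooth closed connected Riemannian manifold of dimension $d$, $b\ge0$ is a continuous function on $M$, $\omega=\{b>0\}$, and $\|\cdot\|$ is the $L^2$ norm. For a real potential $\Vs\in L^\infty(M)$, let $P=-\Delta_g+\Vs$, with lowest eigenvalue $e_1(\Vs)$, and consider
\begin{equation}\label{WE}\tag{WE}
\partial_t^2u+Pu=0,\qquad (u,\partial_tu)_{|t=0}=(u_0,u_1).
\end{equation}
When $e_1(\Vs)>0$, the \emph{observability cost} $\Co(\Vs,T)\in(0,\infty]$ is the best constant in
\[
\mathcal E(u):=\frac12\int_M|\nabla u_0|^2+\Vs|u_0|^2+|u_1|^2\,dx\le\Co(\Vs,T)\int_0^T\|b\,\partial_tu\|^2dt .
\]
By duality it measures the cost of exact controllability from $\omega$ in time $T$, see \cite[Appendix A]{Y}. It is finite under the geometric control condition of \cite{RT,BLR}:
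\begin{equation}\label{GCC}\tag{GCC}
\text{every unit speed geodesic meets $\omega$ at some time $t\in(0,T)$.}
\end{equation}

In dimension one, Zuazua \cite{Zu} bounded the cost by $C\exp(C\|\Vs\|_\infty^{1/2})$. In higher dimension, Duyckaerts--Zhang--Zuazua \cite{DZZ} obtained $C\exp(C\|\Vs\|_\infty^{2/3})$ under a multiplier condition. Under \eqref{GCC} alone, Laurent--L\'eautaud \cite[Theorem 1.5]{LL} proved the bound $C\exp(C\|\Vs\|_\infty)$ when $e_1(\Vs)\ge\delta>0$, and a doubly exponential bound in general. They record there the conjecture, attributed to \cite{DZZ}, that $2/3$ is the right exponent for all $\Vs\in L^\infty(M)$. For time-dependent potentials, \eqref{GCC} does not even imply observability \cite{LLZ}; see also \cite{Inv}.

Yax \cite{Y} studied $\Vs=\lambda V$ with $V$ fixed, smooth and positive. The main result \cite[Theorem 1.5]{Y} says that uniform observability,
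\begin{equation}\label{UO}\tag{UO}
\sup_{\lambda\ge1}\Co(\lambda V,T)<\infty,
\end{equation}
is equivalent to a condition $(\mathrm{GCC}_V^+)$ on the Hamiltonian flow of $\sqrt{|\xi|^2+V}$. When only \eqref{GCC} holds, that paper leaves the worst possible growth of the cost between $e^{c\sqrt\lambda}$ and $e^{C\lambda}$. A related problem for confining potentials on $\R^d$ is treated by Prouff \cite{Pr}.

We examine how far smoothness and positivity can be removed from Yax's theorem, identify the limit of the cost, and find its optimal growth under \eqref{GCC}.

\subsection{Main results}

\subsubsection{Uniform controllability}

Let $V\in C^1(M)$, $V\ge0$, $V\not\equiv0$. A \emph{ray} is a curve in $M$ which satisfies, for some $\beta\in[0,\infty)$,
\begin{equation}\label{ray}
\nabla_t\dot x=-\tfrac\beta2\nabla V(x),\qquad|\dot x|^2+\beta V(x)=1 .
\end{equation}
For $\beta=0$ these are the unit speed geodesics. For $\beta>0$ they are the projected trajectories of $q=\sqrt{|\xi|^2+V}$ on $\{q=\beta^{-1/2}\}$. Our geometric condition is
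\begin{equation}\label{GV}\tag{GCC$_V^\star$}
K_V(T):=\inf_{\text{rays}}\int_0^Tb(x(t))^2dt>0 .
\end{equation}
If $V>0$, the rays on $[0,T]$ form a compact set, so \eqref{GV} is exactly $(\mathrm{GCC}_V^+)$. If $V$ vanishes, then $q$ is singular and $\beta$ is unbounded.

\begin{definition}
The potential $V$ is \emph{admissible} if $Z=V^{-1}(0)$ is a finite disjoint union of possibly empty compact sets $Z_\omega,Z_0,Y_1,\dots,Y_N$ such that:
\begin{enumerate}
\item $Z_\omega\subset\omega$, and $Z_0$ is totally disconnected;
\item each $Y=Y_j$ is a smooth submanifold without boundary, of positive dimension and codimension, near which $V=a\dist(\cdot,Y)^m$ for a smooth $a>0$ and a real $m=m_j>1$.
\end{enumerate}
\end{definition}

Nothing is assumed on the way $V$ vanishes on $Z_\omega\cup Z_0$. Positive potentials, potentials with countably many zeros, and nonnegative Morse--Bott functions on surfaces are all admissible.

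\begin{theorem}\label{T1}
Let $V\in C^1(M)$, $V\ge0$, $V\not\equiv0$, and $T>0$.
\begin{enumerate}
\item If $V$ is admissible, then \eqref{GV} implies \eqref{UO}. If in addition $Z_\omega=\emptyset$, then $\limsup_{\lambda\to\infty}\Co(\lambda V,T)\le K_V(T)^{-1}$.
\item If $V\in C^{1,1}(M)$, then $\liminf_{\lambda\to\infty}\Co(\lambda V,T)\ge K_V(T)^{-1}$, whatever its zero set.
\end{enumerate}
Thus \eqref{UO} and \eqref{GV} are equivalent for admissible $V\in C^{1,1}(M)$, and when $Z_\omega=\emptyset$,
\[
\lim_{\lambda\to\infty}\Co(\lambda V,T)=\frac1{K_V(T)}\in(0,\infty].
\]
\end{theorem}

Without a large potential, the infimum of $\int_0^Tb^2$ over geodesics is related to the cost in \cite{LL,HPT}. The zeros of $V$ enter our condition as follows.

\begin{proposition}\label{P1}
For admissible $V$, condition \eqref{GV} holds if and only if every ray meets $\omega$ during $(0,T)$, $Z_0\subset\omega$, and, for each $Y=Y_j$, every ray of the manifold $(Y,g_{|Y})$ for the positive potential $(a_{|Y})^{2/(m+2)}$ meets $\omega$ during $(0,T)$.
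\end{proposition}

\subsubsection{Counterexamples}

The equivalence does not extend to all smooth $V\ge0$, and $C^{1,1}$ is its exact threshold in the H\"older scale.

\begin{theorem}\label{T2}
\begin{enumerate}
\item On the flat torus $\R^2/\Z^2$ there are smooth $V\ge0$ and $b\ge0$ such that \eqref{GV} holds for all large $T$, while \eqref{UO} fails for every $T$.
\item For each $\alpha\in(0,1)$ there are a positive $V\in C^{1,\alpha}(\R/\Z)$ and a smooth $b\ge0$ such that \eqref{UO} holds for all large $T$, while \eqref{GV} fails for every $T$.
\end{enumerate}
\end{theorem}

We do not claim that admissibility is necessary. For instance, Morse--Bott zeros with an anisotropic normal Hessian are not covered outside $\omega$.

\subsubsection{Blow-up estimates}

Write $\|\cdot\|_{(\alpha)}$ for the norm of $C^{0,\alpha}(M)$ if $0<\alpha\le1$, and for that of $L^\infty(M)$ if $\alpha=0$.

\begin{theorem}\label{T3}
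Assume that $(\omega,T)$ satisfies \eqref{GCC}. There is $C>0$ such that, for all $\alpha\in[0,1]$, all real $\Vs$, and all solutions $w$ of \eqref{WE} with data in $L^2\times H^{-1}$,
\[
\|w(0)\|^2+\|\partial_tw(0)\|_{H^{-1}}^2\le C\exp\big(C\|\Vs\|_{(\alpha)}^{\frac1{1+\alpha}}\big)\int_0^T\|bw\|^2dt .
\]
If $e_1(\Vs)>0$, then $\Co(\Vs,T)\le C(1+e_1(\Vs)^{-1})\exp\big(C\|\Vs\|_{(\alpha)}^{1/(1+\alpha)}\big)$.
\end{theorem}

In particular $\Co(\lambda V,T)\le Ce^{C\sqrt\lambda}$ for $\lambda\ge1$ and any Lipschitz $V\ge0$, $V\not\equiv0$. This matches the lower bound of \cite[Proposition 1.11]{Y}. On closed manifolds, the case $\alpha=0$ also gives a single exponential for real potentials of any sign.

\begin{theorem}\label{T4}
Let $d\ge2$ and let $M=(\R/4\Z)^d$ be flat. There are a smooth $b\ge0$ and $T_0>0$ such that $(\omega,T_0)$ satisfies \eqref{GCC} and the following hold.
\begin{enumerate}
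\item There are $c>0$ and smooth potentials $\Vs_k\ge1$ with $\|\Vs_k\|_\infty\to\infty$ and
\[
\Co(\Vs_k,T)\ge T^{-3}\exp\big(c\|\Vs_k\|_{(\alpha)}^{\frac1{1+\alpha}}\big)\qquad\text{for all }T>0,\ \alpha\in[0,1].
\]
\item For each $\alpha\in[0,1]$ and each function $\vartheta$ tending to $0$ at infinity, there are a continuous $V>0$ with $\|V\|_{(\alpha)}<\infty$ and $\lambda_k\to\infty$ such that $\Co(\lambda_kV,T)\ge T^{-3}\exp\big(\vartheta(\lambda_k)\lambda_k^{1/(1+\alpha)}\big)$ for all $T>0$.
\end{enumerate}
\end{theorem}

With $\alpha=0$, this shows that the bound $\exp(C\|\Vs\|_\infty)$ of \cite{LL} is optimal. The exponent $2/3$ therefore fails under \eqref{GCC}, even for the multiples of one positive continuous potential.

\subsection{Sketch of proofs and plan of the paper}

Section~\ref{S2} describes the limits of rays as $\beta\to\infty$. The effective force along $Y$ is the one familiar from strongly constrained mechanics \cite{RU}. Its derivation by a virial identity follows Bornemann \cite{Bo}; see \cite{FH} for a quantum counterpart. In Section~\ref{S3} we reduce observability to frequency windows of fixed width, in the spirit of the wave packet criterion of \cite{RTTT}. On such windows, semiclassical measures are superpositions of rays or of limits of rays. Propagation of measures with $C^1$ coefficients was studied in \cite{LP,BDL}.

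Section~\ref{S4} proves Theorem~\ref{T3}. Low frequencies are handled by an elliptic Carleman estimate, as in \cite{LR,FI}; for the role of a Lipschitz potential see \cite{Ba}. They are joined to high frequencies, with no loss on the time, by iterating a high-pass filter. Sections~\ref{S5} and~\ref{S6} prove Theorem~\ref{T1}, by the defect measure strategy of Lebeau \cite{Le} that is also used in \cite{Y}.

Section~\ref{S7} proves Theorems~\ref{T2} and~\ref{T4}. For the latter we build quasimodes on a network of segments, each of which ends inside another. Absorbing gluing errors into a potential goes back at least to Meshkov \cite{Me}. A repair with a sum of squares as denominator appears, for time-dependent potentials, in \cite{LLZ}.

\section{Geometric and semiclassical preliminaries}\label{S2}

\subsection{Limits of rays}

Near $Y=Y_j$ we use Fermi coordinates $(s,n)$, built from a chart of $Y$ and an orthonormal normal frame, with dual variables $(\sigma,\nu)$. Then $\dist(\cdot,Y)=|n|$, and $|\xi|^2-|\sigma|_Y^2-|\nu|^2$ is a quadratic form whose smooth coefficients vanish at $n=0$. Set $a_0=a_{|Y}$. An \emph{effective ray} is the projection of an integral curve of
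\begin{equation}\label{eff}
\tfrac12H_{|\sigma|_Y^2}-\frac{1-|\sigma|_Y^2}{m+2}\,\partial_s\log a_0\cdot\partial_\sigma\qquad\text{in }\{|\sigma|_Y\le1\}\subset T^*Y,
\end{equation}
where $H_p=\{p,\cdot\}$. Along such a curve $(1-|\sigma|_Y^2)\,a_0^{-2/(m+2)}$ is constant. Hence the effective rays are exactly the rays of $Y$ for the potential $a_0^{2/(m+2)}$.

\begin{lemma}\label{Lrays}
Let $V$ be admissible. Any sequence of rays with $\beta\to\infty$ has a subsequence converging uniformly on $[0,T]$ to a curve in $Z_\omega$, a constant curve in $Z_0$, or an effective ray. Conversely, constant curves in $Z_0$ and effective rays are limits of rays, and so satisfy $\int_0^Tb(x(t))^2dt\ge K_V(T)$.
\end{lemma}

\begin{proof}
Since $|\dot x|\le1$ and $V(x)\le1/\beta$, a subsequence converges to a curve in $Z$. This curve lies in one piece of $Z$, and it is constant if that piece is $Z_0$. If the piece is $Y$, put $W=\beta V(x(t))\in[0,1]$. As $n\to0$, Hamilton's equations give in each chart
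\begin{gather*}
\dot s=\tfrac12\partial_\sigma|\sigma|_Y^2+o(1),\qquad\dot\sigma=-\tfrac12\partial_s|\sigma|_Y^2-\tfrac12W\partial_s\log a_0+o(1),\\
\tfrac d{dt}(n\cdot\nu)=|\nu|^2-\tfrac m2W+o(1)=1-|\sigma|_Y^2-\tfrac{m+2}2W+o(1).
\end{gather*}
After extraction $(s,\sigma)$ converges uniformly. Since $n\cdot\nu\to0$, $W$ tends weakly to $\frac2{m+2}(1-|\sigma|_Y^2)$, so the limit follows \eqref{eff}.

For the converse, start rays with $\beta\to\infty$ from the given point of $Z$ with a fixed unit covector. On $Y$, choose its tangential part to be the given $\sigma$, and use uniqueness for \eqref{eff}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P1}]
The three conditions are necessary by Lemma~\ref{Lrays}. Conversely, a minimizing sequence for $K_V(T)$ has a subsequence converging to a ray or to one of the curves of the lemma. Under the three conditions this limit meets $\omega$, so $K_V(T)>0$.
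\end{proof}

\begin{remark}
For $V=f^2$, Fourier series in a new variable $\theta$ relate \eqref{UO} to observability for $\partial_t^2-\Delta_g-f^2\partial_\theta^2$. As stated, \cite[Theorem 1]{Let} would exclude it whenever a regular zero of $f$ is interior to $M\setminus\omega$, by means of rays that stay near this zero for a long time. By Lemma~\ref{Lrays}, such rays exist at critical points of $a_0$, as in the Grushin model, but not elsewhere. One can check this directly for $V=e^{2s}n^2$ in the plane: along any ray, $(s-3)\dot s+n\dot n$ has derivative $1+\beta(1-s)V\ge1$ while $s\le1$. That statement thus appears to need a further hypothesis. We do not use it.
\end{remark}

\subsection{Semiclassical tools}

We use the calculus and the semiclassical measures of \cite{Zw}. For $\phi\in C_c^\infty(T^*M)$, the kernel of $\Op_h(\phi)$ is $O(h^{-d}(1+\dist(x,y)/h)^{-N})$ for all $N$. Schur's test gives
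\begin{equation}\label{comm}
\|[W,\Op_h(\phi)]\|_{L^2\to L^2}\le C_\phi h\|W\|_{W^{1,\infty}} .
\end{equation}
Let $v_h$ be bounded in $L^2$, with semiclassical measure $\mu$. By \eqref{comm} and smooth approximation, $\langle\frac ih[W,\Op_h(\phi)]v_h,v_h\rangle\to\int\{W,\phi\}\,d\mu$ for every $W\in C^1(M)$. If $h\nabla v_h$ is bounded in $L^2$, no mass escapes to infinity, and $\int\chi|v_h|^2dx\to\int\chi\,d\mu$ for $\chi\in C^0(M)$.

We also use the \emph{superposition principle} \cite[Theorem 8.2.1]{AGS}. Let $X$ be a bounded Borel vector field on $\R^N$, and let $(\mu_t)_{t\in[0,T]}$ be a narrowly continuous family of probability measures with $\partial_t\mu_t+\operatorname{div}(X\mu_t)=0$. Then the $\mu_t$ are the time marginals of a probability measure on the integral curves of $X$. By embedding, this applies to measures carried by a compact subset of a manifold.

\section{Half-wave equation and slice defect measures}\label{S3}

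\subsection{Reduction to frequency windows}

On a spectral subspace where $P>0$, set $A=\sqrt P$. Solutions of \eqref{WE} there take the form
\begin{equation}\label{split}
w(t)=e^{-itA}f_++e^{itA}f_- .
\end{equation}
For $w=\partial_tu$ we have $f_\pm=\frac12(u_1\mp iAu_0)$, so that $\mathcal E(u)=\|f\|^2$ with $f=(f_+,f_-)$. Put $\mathcal G(f)=\int_0^T\|bw\|^2dt$. If $e_1(\Vs)>0$, then $\Co(\Vs,T)^{-1}=\inf_{\|f\|=1}\mathcal G(f)$.

Let $\mathcal A=\operatorname{diag}(A,-A)$. We call $f$ an \emph{$L$-packet with center $\tau\in\R$} if it lies in the range of $\mathbf 1_{[\tau-L,\tau+L]}(\mathcal A)$. Complex conjugation of $w$ changes $\tau$ to $-\tau$, so we may always take $\tau\ge0$. If $\tau>L$, then $f_-=0$.

\begin{lemma}\label{Lwin}
If $\mathcal G(f)\ge\kappa\|f\|^2$ for all $L$-packets, then $\mathcal G(f)\ge(\kappa-C_b/L)\|f\|^2$ for all $f$, where $C_b$ depends only on $\|b\|_\infty$.
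\end{lemma}

\begin{proof}
Take a real $\theta\in C_c^\infty(-1,1)$ with $\int\theta^2=1$, and let $f_\tau=L^{-1/2}\theta((\mathcal A-\tau)/L)f$. Then $\int\|f_\tau\|^2d\tau=\|f\|^2$. Plancherel's theorem in $\tau$ gives
\[
\kappa\|f\|^2\le\int\mathcal G(f_\tau)\,d\tau=\int\mathcal G(e^{ir\mathcal A}f)\,\frac{L|\hat\theta(Lr)|^2}{2\pi}\,dr .
\]
The last weight is a probability density with absolute first moment $C/L$. Since $e^{ir\mathcal A}$ only translates the time interval, $|\mathcal G(e^{ir\mathcal A}f)-\mathcal G(f)|\le4|r|\,\|b\|_\infty^2\|f\|^2$. The claim follows.
\end{proof}

\subsection{Propagation along rays}

In the rest of this section $h\to0$ along a sequence, $H=-h^2\Delta_g+W_h$ with $W_h$ real, and
\begin{equation}\label{vh}
v(t)=e^{-it(\sqrt H-1)/h}f_h,\qquad\|f_h\|=1,\qquad f_h=\mathbf 1_{[1-\eps_h,1+\eps_h]}(H)f_h,\quad\eps_h\to0 .
\end{equation}
Up to a phase, unit $L$-packets with center $\tau\to\infty$ evolve in this way, with $h=1/\tau$, $W_h=h^2\Vs$ and $\eps_h=O(h)$.

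\begin{proposition}\label{Pprop}
Assume $W_h=W+W_h'+W_h''$ with $W\in C^1(M)$, $\|W_h'\|_{W^{1,\infty}}\to0$ and $\|W_h''\|_\infty=o(h)$. Let $p=|\xi|^2+W$. Along a subsequence, $v(t)$ has a semiclassical measure $\mu_t$ for every $t\in[0,T]$. These measures are the time marginals of a probability measure $\mathbb P$ on the integral curves of $\frac12H_p$ in $\{p=1\}$. In particular,
\[
\int_0^T\|bv\|^2dt\longrightarrow\int\!\!\int_0^Tb(x(t))^2\,dt\,d\mathbb P .
\]
\end{proposition}

\begin{proof}
Let $B=\Op_h(\phi)$ and $C_h=\frac ih[H,B]$, which is uniformly bounded by \eqref{comm}. Choose a real $F\in C_c^\infty(\R)$ with $F(z)=\sqrt z$ near $1$. Then
\[
\frac ih[F(H),B]=\frac i{2\pi}\int\hat F(r)\int_0^re^{ir'H}C_he^{i(r-r')H}\,dr'dr .
\]
Since $e^{irH}v=e^{ir}v+O(|r|\eps_h)$ and $F'(1)=\frac12$, we get, uniformly in $t$,
\[
\tfrac d{dt}\langle Bv,v\rangle=\tfrac12\langle C_hv,v\rangle+o(1).
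\]
Ascoli's theorem and a diagonal extraction give continuous $t\mapsto\mu_t$ with $\frac d{dt}\int\phi\,d\mu_t=\frac12\int H_p\phi\,d\mu_t$. As $(H-1)v\to0$, $h\nabla v$ is bounded and each $\mu_t$ is a probability measure on $\{p=1\}$. The superposition principle concludes.
\end{proof}

\subsection{Propagation along the zero set}

\begin{proposition}\label{Pzero}
Let $V$ be admissible, $W_h=\beta_hV$ with $\beta_h\to\infty$, and $\eps_h=O(h)$. Then, with $\min\emptyset=\infty$,
\[
\liminf\int_0^T\|bv\|^2dt\ge\min\Big\{K_V(T),\ T\min_{Z_\omega}b^2\Big\}.
\]
\end{proposition}

\begin{proof}
Write $W=W_h$. All estimates are uniform in $t$, and we extract subsequences freely.

\emph{Step 1: localization.} From $\sqrt H-1=\frac12(H-1)-\frac12(\sqrt H-1)^2$ we obtain, in $L^2$,
\begin{equation}\label{star}
(H-1)v=O(h),\qquad ih\partial_tv=\tfrac12(H-1)v+o(h),\qquad\|h\nabla v\|+\|W^{1/2}v\|=O(1).
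\end{equation}
If $\chi$ is smooth and vanishes near $Z$, then $\chi v\to0$. Pairing the first equation with $\chi^2v$ gives $\chi h\nabla v\to0$. So if $\chi_X$ equals $1$ near one piece $X$ of $Z$ and $0$ near the others, then $[H,\chi_X]v=o(h)$, and $v_X=\chi_Xv$ satisfies \eqref{star}. By a diagonal argument this remains true when $\supp\chi_X$ shrinks to $X$ slowly enough.

Now $v=\sum v_X+o(1)$ with disjoint supports, and $\frac d{dt}\|v_X\|^2=o(1)$. Thus $\|v_X(t)\|^2\to c_X$ with $\sum c_X=1$. For $X=Z_\omega$ or $Z_0$, the contribution of $v_X$ to the lower limit is at least $c_XT\min_Xb^2$, and $T\min_{Z_0}b^2\ge K_V(T)$ by Lemma~\ref{Lrays}. It remains to treat $X=Y$. From now on $v$ stands for $v_Y$. It belongs to $H^3$, since $W\in C^1$, and it is supported in $|n|=o(1)$.

\emph{Step 2: a weighted bound.} Pair $(H-1)v=O(h)$ with $|n|^2Wv$. Since $|\nabla(|n|^2W)|\le C|n|W$, we find
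\[
\big\||n|Wv\big\|^2\le\big(\big\||n|v\big\|+Ch\big)\big\||n|Wv\big\| .
\]
Hence $|n|Wv\to0$, and so $|n|h^2\Delta_gv\to0$. By elliptic regularity, $n_jv\to0$ in the semiclassical Sobolev space $H_h^2$, locally in each Fermi chart. Therefore
\begin{equation}\label{Ev}
Ev\to0\ \text{ locally in }H_h^1,\qquad E:=n\cdot hD_n .
\end{equation}

\emph{Step 3: three identities.} In a Fermi chart, multiply $v$ by $(\det g)^{1/4}$ so as to work in $L^2(ds\,dn)$. Then
\[
H=hD_s\cdot g_Y^{-1}hD_s+|hD_n|^2+W+H_1,\qquad H_1=\sum hD_ir^{ij}hD_j+h^2r,
\]
with smooth coefficients and $r^{ij}=0$ at $n=0$. For $\phi\in C_c^\infty(T^*Y)$ supported over the chart, let $B_\phi=\phi(s,hD_s)$, cut off to have its kernel compactly supported in the chart. The function $z=\beta_h^{1/2}|n|^{m/2}v$ is bounded in $L^2$. Set
\[
\mathsf M(\phi)=\langle B_\phi v,v\rangle,\qquad\mathsf N(\phi)=\sum_j\langle B_\phi hD_{n_j}v,hD_{n_j}v\rangle,\qquad\mathsf R(\phi)=\langle B_{a_0\phi}z,z\rangle .
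\]
The operators $B_\phi H_1$, $\frac ih[H_1,B_\phi]$ and $B_\phi[H_1,n\cdot\partial_n]$ have expectation $o(1)$ in $v$, because $v$ is bounded in $H^1_h$ and supported in $|n|=o(1)$. The first two equations of \eqref{star} and the calculus in $s$ thus give
\begin{align}
\mathsf N(\phi)+\mathsf R(\phi)&=\mathsf M\big((1-|\sigma|_Y^2)\phi\big)+o(1),\label{i1}\\
\tfrac d{dt}\mathsf M(\phi)&=\tfrac12\mathsf M\big(H_{|\sigma|_Y^2}\phi\big)-\tfrac12\mathsf R(\partial_s\log a_0\cdot\partial_\sigma\phi)+o(1).\label{i2}
\end{align}
Here we used $[W,B_\phi]=\beta_h|n|^m[a,B_\phi]$. Next, take the expectation of
\[
\tfrac ih[H,B_\phi E]=\tfrac ih[H-W,B_\phi]E+\tfrac ih[W,B_\phi]E+B_\phi[H,n\cdot\partial_n].
\]
The left side gives $o(1)$, since $(H-1)v=O(h)$ while $B_\phi Ev$ and $(B_\phi E)^*v$ tend to $0$. The first term on the right gives $o(1)$ by \eqref{Ev}, as $\frac ih[H-W,B_\phi]$ is bounded from $H_h^1$ to $H_h^{-1}$. The second is at most $C\|h\nabla v\|\,\||n|Wv\|=o(1)$. Since $n\cdot\partial_nW=(m+O(|n|))W$, the third yields the virial identity
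\begin{equation}\label{i3}
2\mathsf N(\phi)=m\mathsf R(\phi)+o(1).
\end{equation}

\emph{Step 4: conclusion.} Since $\partial_tv$ is bounded in $L^2$, the functions $v(t)$ have semiclassical measures along a common subsequence. These live over $Y$ and have mass $c_Y$. Let $\tilde\mu_t$ be their images under restriction of covectors to $TY$. Inserting a cutoff to $|hD_n|\le R$ changes $\mathsf M(\phi)$ by $O(1/R)$, so $\mathsf M(\phi)\to\int\phi\,d\tilde\mu_t$.

By \eqref{i1} and G\aa rding's inequality, $\tilde\mu_t$ is carried by $\{|\sigma|_Y\le1\}$. By \eqref{i1} and \eqref{i3}, $\mathsf R(\phi)=\frac2{m+2}\mathsf M((1-|\sigma|_Y^2)\phi)+o(1)$. Then \eqref{i2} says that $\tilde\mu_t$ is transported by \eqref{eff}. By Lemma~\ref{Lrays}, the contribution of $Y$ is at least $c_YK_V(T)$.
\end{proof}

\section{Upper bound on the cost under (GCC)}\label{S4}

We prove Theorem~\ref{T3}. Mollifying $\Vs$ at scale $(1+\|\Vs\|_{(\alpha)})^{-1/(1+\alpha)}$ gives
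\begin{equation}\label{dec}
\Vs=V'+V'',\qquad\|V'\|_{W^{1,\infty}}\le\Lambda^2,\qquad\|V''\|_\infty\le\Lambda,\qquad\Lambda=C(1+\|\Vs\|_{(\alpha)})^{\frac1{1+\alpha}}\ge1,
\end{equation}
with $V'$ real and smooth. Constants in this section do not depend on $\Vs$. For a solution $w$, set
\[
\Nn(w)^2=\|w(0)\|^2+\|(1+|P|)^{-1/2}\partial_tw(0)\|^2 .
\]
Since $P\ge-2\Lambda^2$, we have $1+|P|\le7\Lambda^2(1-\Delta_g)$, hence $\|\partial_tw(0)\|_{H^{-1}}^2\le7\Lambda^2\Nn(w)^2$. Also $2\mathcal E(u)\le(1+e_1(\Vs)^{-1})\Nn(\partial_tu)^2$ if $e_1(\Vs)>0$. So it suffices to prove
\begin{equation}\label{goal}
\Nn(w)\le e^{C\Lambda}\|bw\|_{L^2((0,T)\times M)} .
\end{equation}
By density, we take data that are finite sums of eigenfunctions. A bounded translation in time changes $\Nn$ by a factor at most $e^{C\Lambda}$. By compactness, \eqref{GCC} holds for some $T_1<T$. We write $\mathcal O(w)=\|bw\|_{L^2((0,T_1)\times M)}$, $w_{\le\ell}=\mathbf 1_{(-\infty,\ell^2]}(P)w$ and $w_{>\ell}=w-w_{\le\ell}$.

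\subsection{High and low frequencies}

\begin{lemma}\label{Lhigh}
There are $R\ge2$ and $C$ such that $\Nn(w)\le C\mathcal O(w)$ whenever $w=w_{>R\Lambda}$.
\end{lemma}

\begin{proof}
Let $K_0>0$ be the minimum of $\int_0^{T_1}b^2$ over unit speed geodesics. Fix $L$ with $C_b/L\le K_0/4$. By Lemma~\ref{Lwin} on $\{P>R^2\Lambda^2\}$, it is enough to show that for large $R$ all unit $L$-packets there satisfy $\mathcal O(w)^2\ge K_0/2$. Otherwise there are potentials and packets violating this, with centers $\tau$ such that $\tau/\Lambda\to\infty$. For $h=1/\tau$, \eqref{dec} gives $\|h^2V'\|_{W^{1,\infty}}\to0$ and $\|h^2V''\|_\infty=o(h)$. Proposition~\ref{Pprop} with $W=0$ gives $\lim\mathcal O(w)^2\ge K_0$ along a subsequence, a contradiction.
\end{proof}

\begin{lemma}\label{Lcarl}
Let $\psi\in C^\infty(\R_s\times M)$ have no critical point in a compact set $\mathcal K$. There are $\gamma,C>0$ such that, with $\varphi=e^{\gamma\psi}$, for all $\kappa\ge C\Lambda$ and all $F\in H^2$ supported in $\mathcal K$,
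\[
\kappa^3\|e^{\kappa\varphi}F\|^2+\kappa\|e^{\kappa\varphi}\nabla F\|^2\le C\|e^{\kappa\varphi}(\partial_s^2+\Delta_g-\Vs)F\|^2 .
\]
\end{lemma}

\begin{proof}
The term $V''$ can be absorbed, since $\Lambda^2\ll\kappa^3$. Let $\Delta=\partial_s^2+\Delta_g$ and $z=e^{\kappa\varphi}F$. The conjugate of $\Delta-V'$ is $S_1+S_2$, where $S_1=\Delta+\kappa^2|\nabla\varphi|^2-V'$ and $S_2=-2\kappa\nabla\varphi\cdot\nabla-\kappa\Delta\varphi$. Integration by parts gives
\[
2\re\langle S_1z,S_2z\rangle=\int4\kappa\nabla^2\varphi(\nabla z,\nabla\bar z)+\big(4\kappa^3\nabla^2\varphi(\nabla\varphi,\nabla\varphi)-\kappa\Delta^2\varphi-2\kappa\nabla\varphi\cdot\nabla V'\big)|z|^2 .
\]
Let $|\nabla^2\psi|\le C_0$ on $\mathcal K$ and $\zeta=(4C_0+1)\gamma\varphi$. Since $\nabla^2\varphi=\gamma\varphi(\gamma\,d\psi\otimes d\psi+\nabla^2\psi)$,
\[
\re\langle S_1z,2S_2z-\kappa\zeta z\rangle\ge\int\gamma\varphi\Big(\kappa|\nabla z|^2+\kappa^3\big(4\gamma|\nabla\psi|^2-8C_0-1\big)|\nabla\varphi|^2|z|^2\Big)-C_\gamma\kappa\Lambda^2\|z\|^2 .
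\]
The left side is at most $\|(S_1+S_2)z\|^2+C_\gamma\kappa^2\|z\|^2$. Fix $\gamma$ large, and then take $\kappa/\Lambda$ large.
\end{proof}

\begin{lemma}\label{Llow}
If $\ell\ge2\Lambda$ and $w=w_{\le\ell}$, then $\Nn(w)\le e^{C\ell}\mathcal O(w)$.
\end{lemma}

\begin{proof}
Here $|P|\le\ell^2$. So $w$ is entire in $t$, and bounded complex translations change $\Nn=\Nn(w)$ by a factor at most $e^{C\ell}$. The function $F(s)=w(is)$ solves $(\partial_s^2+\Delta_g-\Vs)F=0$. With $X_j=(-j,j)\times M$,
\begin{equation}\label{FN}
\|F\|_{H^1(X_3)}\le e^{C\ell}\Nn,\qquad\Nn\le e^{C\ell}\|F\|_{H^1(X_1)} .
\end{equation}
Take nonempty open sets $\omega_0\Subset\omega_1\Subset\omega$. Composing a Morse function with a diffeomorphism gives $\psi_0:M\to[0,1]$ with all its critical points in $\omega_0$. The weight $\psi=\psi_0(x)-s^2$ is $\ge-1$ for $|s|\le1$ and $\le-3$ for $|s|\ge2$. Apply Lemma~\ref{Lcarl} to $\chi(s)(1-\chi_0(x))F$, where $\chi\in C_c^\infty(-3,3)$ equals $1$ on $[-2,2]$ and $\chi_0\in C_c^\infty(\omega_1)$ equals $1$ on $\omega_0$. Caccioppoli's inequality bounds $\|F\|_{H^1((-3,3)\times\omega_1)}$ by $C\Lambda\|bF\|_{L^2(X_4)}$. We obtain
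\[
\|F\|_{H^1(X_1)}\le e^{C\kappa}\|bF\|_{L^2(X_4)}+Ce^{-c\kappa}\|F\|_{H^1(X_3)},\qquad\kappa\ge C\Lambda .
\]
Taking for $\kappa$ a large multiple of $\ell$, \eqref{FN} gives $\Nn\le e^{C\ell}\|bF\|_{L^2(X_4)}$.

The entire function $\Phi(t)=\int_0^tbw$ satisfies $\|\Phi\|\le\sqrt{T_1}\,\mathcal O(w)$ on $[0,T_1]$, and $\|\Phi\|\le e^{C\ell}\Nn$ for $|t|\le T_1+6$. The two-constants theorem for the subharmonic function $\log\|\Phi\|$, followed by Cauchy's estimate, gives
\[
\|bF\|_{L^2(X_4)}\le e^{C\ell}\mathcal O(w)^\theta\Nn^{1-\theta},
\]
with $\theta>0$ depending only on $T_1$. The lemma follows.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $\eps=(T-T_1)/2$. After a time translation, \eqref{goal} amounts to $\Nn(w)\le e^{C\Lambda}\eta$, where $\eta=\|bw\|_{L^2((-\eps,T_1+\eps)\times M)}$. Let $\ell=B\Lambda$, with $B\ge\max(2R,4/\eps)$ to be chosen. The constants $C$ below do not depend on $B$. Define the filter
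\[
Sw(t)=w(t)-\frac\ell4\int_{-2/\ell}^{2/\ell}w(t+r)\,dr .
\]
On the eigenspace $P=z^2$, with $z$ real or imaginary, it multiplies solutions by $1-\frac{\sin(2z/\ell)}{2z/\ell}$. This factor is at least $1/2$ if $z\ge\ell$. Its modulus is at most $(R/B)^2$ if $z^2\le R^2\Lambda^2$, since then $|z|\le R\Lambda\le\ell/2$.

Let $k=\lfloor\eps\ell/2\rfloor\ge\eps\ell/4$. The operator $S^k$ involves time shifts of size at most $\eps$, so $\mathcal O(S^kw)\le2^k\eta$. Lemma~\ref{Lhigh}, applied to $S^kw_{>R\Lambda}=S^kw-S^kw_{\le R\Lambda}$, gives
\[
2^{-k}\Nn(w_{>\ell})\le C2^k\eta+e^{C\Lambda}(R/B)^{2k}\Nn(w).
\]
Lemma~\ref{Llow} gives $\Nn(w_{\le\ell})\le e^{C\ell}\big(\eta+C\Nn(w_{>\ell})\big)$. Together,
\[
\Nn(w)\le e^{C\ell}\eta+e^{C\ell}(R/B)^{\eps\ell/2}\Nn(w).
\]
For a fixed large $B$ the last term is absorbed. This proves \eqref{goal}.
\end{proof}

\section{\texorpdfstring{\eqref{GV}}{The geometric condition} implies uniform observability}\label{S5}

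\begin{proof}[Proof of Theorem~\ref{T1}, part 1]
We may assume $K_V(T)>0$. Then \eqref{GCC} holds, and Theorem~\ref{T3} bounds the cost for $\lambda$ in compact subsets of $[1,\infty)$. Set
\[
c_0=\inf_{z\ge\sqrt{e_1(V)}}\Big(T-\frac{|\sin Tz|}z\Big)\in(0,T],\qquad\kappa=\min\Big\{K_V(T),\ c_0\min_{Z_\omega}b^2\Big\}>0 .
\]
Note that $\kappa=K_V(T)$ if $Z_\omega=\emptyset$. It remains to prove $\liminf_{\lambda\to\infty}\Co(\lambda V,T)^{-1}\ge\kappa$. By Lemma~\ref{Lwin}, it suffices to show, for each fixed $L$, that $\liminf\mathcal G(f_k)\ge\kappa$ for any $\lambda_k\to\infty$ and any unit $L$-packets $f_k$ with centers $\tau_k\ge0$. We argue along subsequences.

Suppose $\tau_k\to\infty$. Put $h=1/\tau_k$, and assume $\lambda_kh^2\to\beta\in[0,\infty]$. If $\beta<\infty$, apply Proposition~\ref{Pprop} with $W=\beta V$: its integral curves project to rays, so the limit is at least $K_V(T)$. If $\beta=\infty$, apply Proposition~\ref{Pzero}.

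Suppose $\tau_k$ is bounded. The solutions \eqref{split} satisfy $\|\partial_tw_k\|^2+\|\nabla w_k\|^2+\lambda_k\int V|w_k|^2\le C$. A subsequence converges in $L^2((0,T)\times M)$ to some $w\in H^1$ which vanishes for $x\notin Z$. The $Y_j$ have measure zero. Near $Z_0$, on almost every coordinate line, $w$ is continuous and vanishes on the complement of $Z_0$, which is dense in the line. Hence $w=0$ almost everywhere outside $(0,T)\times Z_\omega$. Expanding \eqref{split} in eigenfunctions gives $\int_0^T\|w_k\|^2dt\ge c_0$. So $Z_\omega\neq\emptyset$, and $\lim\mathcal G(f_k)\ge c_0\min_{Z_\omega}b^2$.
\end{proof}

\section{Uniform observability implies \texorpdfstring{\eqref{GV}}{the geometric condition}}\label{S6}

\begin{proof}[Proof of Theorem~\ref{T1}, part 2]
Fix a ray $x(\cdot)$ with parameter $\beta$ and initial covector $\rho_0$. Given $\lambda\to\infty$, choose $h\to0$ with $\lambda h^2\to\beta$, and let $H=h^2(-\Delta_g+\lambda V)$. A normalized coherent state at $\rho_0$ has semiclassical measure $\delta_{\rho_0}$, and its image under $H-1$ tends to $0$. If $\eps_h\to0$ slowly enough, its normalized spectral projection $f_h$ on $[1-\eps_h,1+\eps_h]$ differs from it by $o(1)$.

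Apply Proposition~\ref{Pprop} with $W=\beta V$. Since $V\in C^{1,1}$, only one integral curve starts at $\rho_0$, so $\mathbb P$ is the Dirac mass on that curve. Hence
\[
\Co(\lambda V,T)^{-1}\le\mathcal G(f_h,0)\longrightarrow\int_0^Tb(x(t))^2dt .
\]
Taking the infimum over rays ends the proof.
\end{proof}

\section{Some examples}\label{S7}

Lower bounds on the cost will come from quasimodes. Suppose $e_1(\Vs)>0$, $\|u\|=1$, $bu=0$ and $\|(P-\tau^2)u\|\le\delta$, with $\tau>0$. Then $\|(A-\tau)u\|\le\delta/\tau$, so $\|e^{-itA}u-e^{-it\tau}u\|\le t\delta/\tau$. Therefore
\begin{equation}\label{qm}
\Co(\Vs,T)\ge\frac{3\tau^2}{\|b\|_\infty^2T^3\delta^2}.
\end{equation}

\subsection{A smooth nonnegative potential: proof of Theorem~\ref{T2}, part 1}

We place a force along the zero set very near the node of a transverse eigenfunction. Rays feel this force, while the eigenfunction almost ignores it.

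\paragraph{A one-dimensional model.}
Let $\psi_0$ be the normalized multiple of $ye^{-y^2/2}$, so that $(-\partial_y^2+y^2)\psi_0=3\psi_0$. Fix $0\le r_2\in C_c^\infty(1,2)$ with $\int r_2=1$, and let $r_1(y)=\delta^{-2}r_2(y/\delta)$, with $\delta<1/2$. By perturbation theory and the implicit function theorem, there is a smooth $\gamma$ with $\gamma(0)=0$ such that, for small $s$, $3$ is an eigenvalue of $-\partial_y^2+U(s,y)$, where
\[
U=e^{2s}y^2+w,\qquad w(s,y)=sr_1(y)-\gamma(s)r_2(y).
\]
The normalized eigenfunction $\psi_s$ is smooth in $s$ with values in $L^2$, and bounded in the Schwartz class. Moreover $\gamma'(0)\int r_2\psi_0^2=\int(2y^2+r_1)\psi_0^2$. Since $\int r_1\psi_0^2=O(\delta)$, the number $\gamma'(0)>0$ is bounded independently of $\delta$.

Let $r=r_1-\gamma'(0)r_2$. Denote by a bar the mean over circles $y^2+\eta^2=\varrho^2$. For $\varrho\le1$ we have $\bar r_2=0$. For $\varrho\ge1$ we have $\bar r_2\le C/\varrho$ and $\bar r_1\ge1/(\pi\delta\varrho)$. We fix $\delta$ so small that $\bar r\ge0$ everywhere. As $\bar r-r$ has zero circular means, there is $G_0\in C^\infty(\R^2)$ with
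\begin{equation}\label{coh}
(\eta\partial_y-y\partial_\eta)G_0=\bar r-r .
\end{equation}

\paragraph{The potential.}
We choose $s_0$ small, and then $\eps_1$ much smaller. Let $\eps_{k+1}=\eps_k^5$, $c_k=e^{-1/\eps_k}$ and $m_k=c_k\eps_k^2$. Take a smooth nondecreasing $\theta$, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. Near $Q=[-s_0,s_0]^2$ set
\[
F(n)=n^2\sum_k(c_k-c_{k+1})\theta(|n|/\eps_k^2),\qquad V(s,n)=F(e^sn)+\sum_km_kw(s,n/\eps_k).
\]
Both series converge in $C^\infty$, and the terms of the second have disjoint supports. We have $nF'\ge2F$, and $F(n)\ge c_kn^2$ for $|n|\ge\eps_k^2$, with equality if also $|n|\le2\eps_k^{1/2}$. Since $w=O(s_0)$ is supported in $\delta\le y\le2$, we have $V\ge\frac12F(e^sn)\ge0$. Extend $V$ to a smooth nonnegative function on the torus, and let $b$ vanish exactly on $\frac12Q$.

The rescaled function $V_k(s,y)=V(s,\eps_ky)/m_k$ satisfies $V_k\ge y^2/4$ for $|y|\ge\delta$ and $(s,\eps_ky)\in Q$. It equals $U$ for $2\eps_k\le|y|\le\eps_k^{-1/2}$, and
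\begin{equation}\label{Vk}
|V_k-U|\le C\eps_k^2,\qquad|\partial_y(V_k-U)|\le C\eps_k\qquad\text{for }|y|\le\eps_k^{-1/2}.
\end{equation}

\paragraph{Failure of \eqref{UO}.}
For $\lambda_k=(m_k\eps_k^2)^{-1}$ and $y=n/\eps_k$ we have $P=-\partial_s^2+\eps_k^{-2}(-\partial_y^2+V_k)$. Let $\chi\in C_c^\infty(-1,1)$ equal $1$ near $0$, and set $u_k=\chi(2s/s_0)\chi(\eps_k^{1/2}y)\psi_s(y)$. Then $bu_k=0$, and \eqref{Vk} gives $\|(P-3\eps_k^{-2})u_k\|\le C\|u_k\|$. By \eqref{qm}, $\Co(\lambda_kV,T)\ge cT^{-3}\eps_k^{-2}\to\infty$.

\paragraph{All rays leave $Q$.}
Along a ray in $Q$, let $G=(s-3)\dot s+n\dot n$ and $\beta_k=\beta m_k$. By \eqref{ray} and $nF'\ge2F$,
\[
\dot G=1+\tfrac\beta2\big((3-s)\partial_s-n\partial_n-2\big)V\ge1+\tfrac12\sum_k\beta_k\,\mathsf e(s,n/\eps_k),
\]
where $\mathsf e=((3-s)\partial_s-y\partial_y-2)w=3r(y)+O(s_0)$. Let $C_1$ bound $|\mathsf e|$. Terms with $\beta_k>4/\delta^2$ vanish on the ray, because $\beta V\le1$. Terms with $\beta_k<1/(2C_1)$ contribute at least $-1/4$ in total. Since $m_{k+1}/m_k\le\eps_1^8$, at most one index $k$ remains.

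If there is one, the point $(y,\eta)=(n/\eps_k,\dot n/\beta_k^{1/2})$ stays in a fixed compact set. We then add to $G$ the term $\frac32\eps_k\beta_k^{1/2}G_0(y,\eta)$. By \eqref{Vk} and \eqref{coh}, its derivative is
\[
\tfrac32\beta_k\big(\eta\partial_yG_0-\tfrac12\partial_yV_k\,\partial_\eta G_0\big)=\tfrac32\beta_k(\bar r-r)+O(s_0+\eps_1).
\]
As $\bar r\ge0$, in all cases we obtain a function bounded by $4$ in modulus, with derivative at least $1/2$. So no ray stays in $Q$ longer than $16$. Rays have speed at most $1$, and $b$ is bounded below outside $\frac34Q$. Hence $K_V(T)>0$ for $T\ge17$.\qed

\subsection{A H\"older hilltop: proof of Theorem~\ref{T2}, part 2}

Let $\gamma=1+\alpha$. Take $V>0$, smooth away from $0$, with $V=1-|x|^\gamma$ for $|x|\le\frac14$. Take $\omega=\{|x|>\frac18\}$. The constant curve $x=0$ is a ray, so $K_V(T)=0$ for all $T$.

On a ray in $\{|x|\le\frac14\}$, the function $|x(t)|$ is convex. Moreover $|x|\ge x_0$ and $\dot x^2\ge(|x|-x_0)^\gamma$, where $x_0=(1-1/\beta)_+^{1/\gamma}$. If the ray spends zero time at $x=0$, it also spends zero time at $|x|=x_0$. It then leaves $\{|x|\le\frac14\}$ within time $T_0=2\int_0^{1/4}y^{-\gamma/2}dy$. For $T>T_0$, all such rays satisfy $\int_0^Tb^2\ge c>0$, and \eqref{GCC} holds.

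By the argument of Section~\ref{S5}, \eqref{UO} follows once we know that, for limits of $L$-packets, $\mathbb P$-almost every ray spends zero time at $0$. If $\beta\ne1$ this is clear, since $\dot x^2=1-\beta$ at $x=0$. If $\beta=1$, we show that $\mu_t(\{x=0\})=0$ for every $t$. After dividing by $\lambda h^2\to1$ and renaming $h$, the function $v=v(t)$ solves
\[
h^2v''+(E+|x|^\gamma)v=hr\ \text{ on }|x|\le\tfrac14,\qquad E\to0,\qquad\|v\|+\|hv'\|+\|r\|\le C .
\]
Let $\varrho=\max\{h^{2/(2+\gamma)},|2E|^{1/\gamma}\}\to0$.

For $|x|\ge\varrho$, put $k=(E+|x|^\gamma)^{1/2}$, $\phi=k^{-1/2}$, $z=v/\phi$ and $\zeta=h\phi^2z'$. Then $|\phi^{(j)}|\le C|x|^{-\gamma/4-j}$ for $j\le2$, and
\[
hz'=k\zeta,\qquad h\zeta'=-kz-h^2\phi\phi''z+h\phi r .
\]
Both $h\phi\phi''$ and $\phi r$ are bounded in $L^1(\varrho\le|x|\le\frac14)$. Gronwall's lemma, started from suitable points with $\frac18\le|x|\le\frac14$, bounds $|z|^2+|\zeta|^2$. Thus
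\begin{equation}\label{outer}
|v|^2\le C|x|^{-\gamma/2},\qquad|hv'|^2\le C|x|^{\gamma/2}\qquad\text{for }\varrho\le|x|\le\tfrac14 .
\end{equation}

Now let $u=\chi(x/\varrho)v$, where $\chi\in C_c^\infty(-2,2)$ equals $1$ on $[-1,1]$. By \eqref{outer}, $h^2u''+(E+|x|^\gamma)u=h\tilde r$ with $\|\tilde r\|\le C\varrho^{\gamma/4-1/2}$. Pairing with $2xu'+u$ and using $\|u\|\le C\varrho\|u'\|$, we find
\[
2\|hu'\|^2+\gamma\big\||x|^{\gamma/2}u\big\|^2\le C\varrho\|\tilde r\|\|hu'\| .
\]
So the left side is $O(\varrho^{1+\gamma/2})$. The same bound holds for $|E|\|u\|^2$, by pairing with $u$, and for $(h/\varrho)^2\|u\|^2$, by Poincar\'e's inequality. Since $\varrho^\gamma\le\max\{2|E|,(h/\varrho)^2\}$, we get $\|u\|^2\le C\varrho^{1-\gamma/2}\to0$. With \eqref{outer} and $\gamma<2$, this gives $\mu_t(\{x=0\})=0$.\qed

\subsection{Optimality of the blow-up rate: proof of Theorem~\ref{T4}}

Until the last paragraph, $d\in\{2,3\}$. The parameter $\tau\in2\pi\mathbb N$ is large. We write $f=O_\tau(\rho)$ if $|\partial^\iota f|\le C_\iota\rho\,\tau^{|\iota|}$ for every multi-index $\iota$.

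\paragraph{Beams with a prescribed profile.}

\begin{lemma}\label{Lbeam}
Let $a$ be smooth, real, and supported in the interior of a box $Q=\prod[-l_j,l_j]\subset\R^{d-1}$. There are $c>0$ and real smooth functions $w(x,y)$ on $[-10,10]\times\R^{d-1}$, supported in $y\in Q$, such that
\[
(\Delta+\tau^2)w=O_\tau(e^{-c\tau}),\qquad w=a(y)\cos\tau x+O_\tau(\tau^{-1}).
\]
\end{lemma}

\begin{proof}
With $\eta^2=\sum\eta_j^2$, consider the exact solution of the Helmholtz equation
\[
\tilde w=(2\pi)^{1-d}\int_{\max|\eta_j|\le\tau/2}\exp\Big(iy\cdot\eta+ix\sqrt{\tau^2-\eta^2}-\frac{\eta^2}\tau\Big)\hat a(\eta)\,d\eta .
\]
Since $\hat a$ is Schwartz and $|\sqrt{\tau^2-\eta^2}-\tau|\le\eta^2/\tau$, we have $\tilde w=a(y)e^{i\tau x}+O_\tau(\tau^{-1})$.

Choose $\delta>0$ with $\supp a\subset\{|y_j|\le l_j-2\delta\text{ for all }j\}$. Suppose $y_j\ge l_j-\delta$. Deform the $\eta_j$ contour into the other three sides of the rectangle of height $\tau\delta/402$ above it. Write $\re\eta=\tau p$ and $\operatorname{Im}\eta_j=\tau q$. Then $|\operatorname{Im}\sqrt{\tau^2-\eta^2}|\le2\tau|p|q$, so the integrand is bounded by
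\[
C\exp\big(\tau(-\delta q+20|p|q-|p|^2+q^2)\big)\le C\exp\big(-\tfrac\tau2(\delta q+|p|^2)\big).
\]
This is exponentially small on all three sides. The case $y_j\le-l_j+\delta$ is symmetric, and derivatives only add powers of $\tau$. Take for $w$ the product of $\re\tilde w$ with a cutoff in $y$, supported in $Q$ and equal to $1$ where all $|y_j|\le l_j-\delta$.
\end{proof}

\paragraph{A network.}
We define a union $\Gamma\subset(\R/4\Z)^d$ of segments of length $3$, parallel to the axes and with integer endpoints.
\begin{itemize}
\item For $d=2$, take $[j,j+3]\times\{j\}$ and $\{j\}\times[j-1,j+2]$, for $j\in\Z/4\Z$.
\item For $d=3$, let $\varpi(j)=\lfloor j/2\rfloor\bmod2$. Take each closed line in direction $1$ through integer $(x_2,x_3)$ with $\varpi(x_2)\ne\varpi(x_3)$. Remove from it the open unit interval between its two integer points with $\varpi(x_1)=\varpi(x_2)$. Do the same after permuting the coordinates cyclically.
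\end{itemize}
In both cases, each endpoint of a segment of direction $i$ is interior to a segment of direction $i+1$ (mod $d$), and lies on no third segment. We call these points \emph{junctions}. The set $\Gamma$ contains no complete geodesic.

\begin{lemma}\label{Lnet}
Let $0<\eps<1/4$. There are $c>0$ and real smooth functions $u,q$ with
\[
\|u\|\ge c,\qquad q=O_\tau(\tau),\qquad(-\Delta+q-\tau^2)u=O_\tau(e^{-c\tau}).
\]
In the sup distance, $u$ is supported within $\eps$ of $\Gamma$, and $q$ within $\eps$ of $\Z^d$.
\end{lemma}

\begin{proof}
Along each segment of direction $i$, place a beam $w$ from Lemma~\ref{Lbeam} with a product profile $0\le a\le1$. In direction $i+1$, the box has half-width $\eps$ and the factor of $a$ equals $1$ on $[-\eps/2,\eps/2]$. If $d=3$, in direction $i+2$ the half-width is $\eps/2$ and the factor equals $1$ on $[-\eps/4,\eps/4]$.

Let $\chi(x_i)\in[0,1]$ be a smooth cutoff to the segment, varying only within $\eps/8$ of its endpoints. Let $\varsigma$ be smooth, with $\varsigma(X)-X$ $\pi$-periodic and $\varsigma=0$ on $[-1,1]$. Set $\chi_\tau(x_i)=\chi(\varsigma(\tau x_i)/\tau)$. Then $\chi_\tau=\chi+O_\tau(\tau^{-1})$ and $\chi_\tau'=O_\tau(1)$. Moreover $|\sin\tau x_i|\ge\sin1$ on $\supp\chi_\tau'$.

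Let $v$ be the sum of the functions $\chi_\tau w$ over all segments. Then $v=O_\tau(1)$, $\|v\|\ge c$, and
\[
(\Delta+\tau^2)v=\tau f+O_\tau(e^{-c\tau}),\qquad f=\tau^{-1}\sum(2\chi_\tau'\partial_{x_i}w+\chi_\tau''w)=O_\tau(1).
\]
The function $f$ is supported near the junctions. Take one at the origin, where a segment of direction $1$ ends in a segment of direction $2$. On $\supp f$ we have $|x_1|\le\eps/4$, $|x_2|\le\eps$, and $|x_3|\le\eps/2$ if $d=3$. There the second beam has amplitude $1$, so
\[
v=\mathsf a\cos\tau x_1+\cos\tau x_2+O_\tau(\tau^{-1}),
\]
with $\mathsf a$ smooth and independent of $\tau$. Hence, on $\supp f$,
\[
D:=v^2+\tau^{-2}|\nabla v|^2=1+\mathsf a^2+2\mathsf a\cos\tau x_1\cos\tau x_2+O(\tau^{-1})\ge\sin^2\tau x_1-O(\tau^{-1})\ge\tfrac12 .
\]
So $\theta=-f/(2\tau D)$, extended by zero, is smooth and $O_\tau(\tau^{-1})$. Set $u=v+\theta v^2$. Since $2\theta|\nabla v|^2=-\tau f-2\tau^2\theta v^2$, the term $\tau f$ cancels:
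\[
(\Delta+\tau^2)u=v\big(v\Delta\theta+4\nabla\theta\cdot\nabla v+2\theta\Delta v-\tau^2\theta v\big)+O_\tau(e^{-c\tau}).
\]
The bracket is $O_\tau(\tau)$ and is supported in $\supp f$. We take for $q$ this bracket divided by $1+\theta v$.
\end{proof}

\paragraph{Conclusion.}
For $d\ge4$, write the torus as a product of $N$ tori of dimension $2$ or $3$ (for $d\le3$, $N=1$). Take the product of the sets $\Gamma$, the tensor product of the functions $u$, and the sum of the potentials $q$. The quasi-eigenvalue becomes $N\tau^2$, and $\Gamma$ still contains no complete geodesic. By compactness, there are $t_0\in(0,\frac14)$ and $T_0$ such that no geodesic of length $T_0$ stays within sup distance $t_0$ of $\Gamma$. Let $b$ vanish exactly on this closed neighborhood. Then $(\omega,T_0)$ satisfies \eqref{GCC}.

For part 1, take $\eps=t_0$ and $\Vs=q+C\tau$, with $C$ so large that $\Vs\ge\tau$. By interpolation, $\|\Vs\|_{(\alpha)}\le C'\tau^{1+\alpha}$ for all $\alpha\in[0,1]$. By \eqref{qm}, $\Co(\Vs,T)\ge T^{-3}e^{c\tau}$ for large $\tau$.

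For part 2, let $t_k=2^{-k}t_0$ for $k\ge1$. Apply the construction with $\eps=t_k/10$ and a parameter $\tau_k$, and translate it by $(t_k,\dots,t_k)$. This gives $u_k$ and $q_k$ with $bu_k=0$. By the support properties in each factor, $q_ju_k=0$ for $j\ne k$. We have $\|q_k\|_{(\alpha)}\le C_k\tau_k^{1+\alpha}$, with $C_k\ge1$ independent of $\tau_k$. Set
\[
\lambda_k=2^{k+1}C_k\tau_k^{1+\alpha},\qquad V=1+\sum_{k\ge1}\lambda_k^{-1}q_k .
\]
Then $V$ is continuous, $\|V-1\|_{(\alpha)}\le\frac12$, and $\lambda_kVu_k=(\lambda_k+q_k)u_k$. By \eqref{qm}, for $\tau_k$ large,
\[
\Co(\lambda_kV,T)\ge T^{-3}\exp\big(c_k\lambda_k^{1/(1+\alpha)}\big),
\]
where $c_k>0$ does not depend on the parameters $\tau_j$. It remains to choose each $\tau_k$ so large that $\vartheta(\lambda_k)\le c_k$.\qed

\end{document}
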